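\documentclass[12pt,leqno]{article}
\usepackage{fullpage,amsmath,amssymb,theorem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
{\theorembodyfont{\rmfamily}
\newtheorem{remark}[theorem]{Remark}}
{\theorembodyfont{\rmfamily}
\newtheorem{claim}{Claim}}
\newcommand{\pr}{\medskip\noindent\textit{Proof}. }
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\fr}{fr}
\DeclareMathOperator{\Col}{Col}
\DeclareMathOperator{\crit}{crit}
\def\RC{{\rm RC}}
\def\calD{\mathcal D}
\def\calP{\mathcal P}
\def\l{\langle}
\def\r{\rangle}

\begin{document}

\title{Shelah's rank conjecture and generic elementary embeddings.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\baselineskip=18pt

\begin{abstract}
We prove the following ZFC theorem on the Galvin--Hajnal rank:

\emph{Let $\calD$ be a set of countably complete filters. Some ordinal $\gamma$ satisfies $\rk_D(\gamma)>\gamma$ for all $D\in\calD$ if and only if some ordinal is moved by every generic ultrapower over every member of $\calD$.}

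It is applied to Shelah's conjecture that the Revised GCH Theorem holds for the ranks of arbitrary ordinals:
\emph{
\begin{enumerate}
\item the conjecture is false in $L$, where a single ordinal $\gamma<\aleph_{\omega+1}$ has rank above $\gamma$ modulo the bounded ideal on each $\aleph_n$, $0<n<\omega$;
\item the conjecture implies that every set has a sharp;
\item its instance at $\beth_\omega$ is independent of ZFC, relative to large cardinals.
\end{enumerate}}
\end{abstract}

\section{Introduction}

This paper concerns the following question:

Is every ordinal fixed by all sufficiently complete filters on small sets?

For an ultrafilter, ``fixed'' refers to the ultrapower embedding. The answer is then given by Kunen's lemma \cite{Ku}, which says that an ordinal is moved by only finitely many measurable cardinals. Gitik and Shelah \cite{G-Sh} determined which cardinals are moved by a measure on $\kappa$. They showed that this does not depend on the measure, while for ordinals it may (\cite{G-Sh}, 3.12 and 3.17).

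For a countably complete filter $D$ the role of $j(\gamma)$ is played by the Galvin--Hajnal rank $\rk_D(\gamma)$. Shelah's Revised GCH Theorem \cite{Sh:460} can be read as Kunen's lemma for filters, restricted to successor cardinals (see \cite{Sh:938}, \S0). Theorem 2.5 of \cite{G-Sh} is a pcf form of it for limit cardinals, and \cite{Ma} compares the variants. Shelah conjectured that no restriction to cardinals is needed.

\medskip
\textbf{The rank conjecture} (\cite{Sh:938}, Conjecture 0.1). \emph{The following holds for every uncountable strong limit cardinal $\mu$.}
\\
$\RC(\mu)$: \emph{for every ordinal $\gamma$ there is $\sigma<\mu$ such that $\rk_D(\gamma)=\gamma$ for every $\sigma$--complete filter $D$ on an ordinal below $\mu$.}

\medskip
It was posed in ${\rm ZF}+{\rm DC}+{\rm AC}_{<\mu}$, and was left open in ZFC as well. We work in ZFC. Shelah proved the version for ultrafilters when $\mu$ is a limit of measurable cardinals, and asked about $\mu=\beth_\omega$. He also noted that the statement can fail when $\mu$ is not a strong limit.

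We refute the conjecture (Corollaries \ref{cor-L} and \ref{cor-sharp}):

\emph{If $V=L$, then $\RC(\mu)$ fails for every uncountable limit cardinal $\mu$, at an ordinal below $\mu^+$. If $\RC(\mu)$ holds for all strong limit $\mu$, then every set has a sharp.}

So the Revised GCH, a theorem of ZFC for cardinals, becomes a large cardinal hypothesis when it is stated for ordinals. The reason is that ranks detect generic elementary embeddings (Theorem \ref{thm-equiv} and Corollary \ref{cor-equiv}):

\emph{$\RC(\mu)$ holds iff for every ordinal $\gamma$ there is $\sigma<\mu$ such that every $\sigma$--complete filter on an ordinal below $\mu$ extends, in some forcing extension, to a $V$--ultrafilter with the same completeness whose ultrapower fixes $\gamma$.}

Such ultrafilters exist after collapsing supercompact cardinals. Hence $\RC(\beth_\omega)$ is independent (Theorem \ref{thm-con}).

The main step is Theorem \ref{thm-main}. If there is no suitable generic ultrapower, then this fact has a well-founded ``refutation''. A refutation works with many functions at once and returns to old ones freely, whereas a computation of a rank descends along a single function. We convert the former into the latter, at the price of applying a Veblen-type function to both sides.

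Games whose outcome gives a partially well-founded generic ultrapower are not new; see Jech \cite{Je}, Donder--Levinski \cite{D-L}, Gitik--Magidor \cite{G-M} and Ferber--Gitik \cite{F-G}. Lemma \ref{lem-gen} is a variant of these. The conversion was suggested by the role of the Veblen functions in predicative cut elimination \cite{Sc} and in the elimination of Turing jumps \cite{M-M}. The bookkeeping it uses is modeled on continuations \cite{Gr}. No result of these works is needed.

We end the introduction with the definitions.

All filters are proper and countably complete. Let $D$ be a filter on $Y$. A set $B\subseteq Y$ is \emph{positive} if $Y\setminus B\notin D$, and then $D+B$ is the filter generated by $D\cup\{B\}$. For $f:Y\to {\rm Ord}$ let
$$\rk_D(f)=\sup\{\rk_D(g)+1\mid g<_D f\}.$$
An ordinal is identified with the corresponding constant function, so $\rk_D(\gamma)\geq\gamma$. Operations on functions are performed pointwise.

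A partition of a subset of $Y$ into $\tau$ parts is \emph{short} if $D$ is $\tau^+$--complete.

A \emph{generic completion} of $D$ is an ultrafilter $G\supseteq D$ of the algebra $\calP(Y)^V$ which lies in some set forcing extension of $V$ and contains a part of every short partition of $Y$ from $V$. The forcing is arbitrary. We write $j_G(\beta)$ for the order type of $({}^Y\beta\cap V)/G$ if this order is well-founded, and set $j_G(\beta)=\infty$ otherwise. We say that $G$ \emph{fixes} $\beta$ if $j_G(\beta)=\beta$, and that it \emph{moves} $\beta$ otherwise.

Since $f<_D g$ implies $f<_G g$, we always have
\begin{equation}\label{eq-easy}
\beta\leq \rk_D(\beta)\leq j_G(\beta).
\end{equation}

\section{Rank results.}

Define ordinals $\Phi_\eta(a,x)$ by recursion on $\eta$, and for a fixed $\eta$ by recursion on $x$:

$\Phi_\eta(a,x)$ is the least ordinal $\geq a$ which is strictly above $b$ and strictly above $\Phi_{\eta'}(b,b)$, whenever $\eta'<\eta$, $z<x$ and $b=\Phi_\eta(a,z)$. (For $\eta=0$ it is only required to be strictly above each such $b$.)

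The following properties are immediate, the first one by induction.
\begin{enumerate}
\item[($\Phi$1)] $\Phi_\eta(a,x)\geq a$, and $\Phi_\eta(a,x)$ is weakly increasing in $a$ and strictly increasing in $x$.
\item[($\Phi$2)] If $z<x$, $b=\Phi_\eta(a,z)$ and $\eta'<\eta$, then $\Phi_{\eta'}(b,b)<\Phi_\eta(a,x)$.
\item[($\Phi$3)] If $a\leq\xi<\Phi_\eta(a,x)$, then there is $z<x$ such that, for $b=\Phi_\eta(a,z)$, either $\xi\leq b$ or $\xi\leq\Phi_{\eta'}(b,b)$ for some $\eta'<\eta$. In both cases $\xi<\Phi_\eta(a,z+1)$.
\item[($\Phi$4)] If $\eta,a,x$ are below a regular uncountable cardinal, then so is $\Phi_\eta(a,x)$.
\end{enumerate}

\begin{theorem}\label{thm-main}
Let $D$ be a filter on $Y$, let $\beta>0$ be a limit ordinal and let $\delta$ be an ordinal. Suppose that no generic completion $G$ of $D$ satisfies $j_G(\beta)\leq\delta$. Then there is $\theta<(|\beta|^{|Y|}+|\delta|)^+$ such that for every $\Theta>\theta$
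$$\rk_D\big(\Phi_\Theta(0,\beta+1)\big)>\Phi_\Theta(0,\delta+1).$$
\end{theorem}

The theorem is the combination of Lemmas \ref{lem-gen} and \ref{lem-main} below. Fix $D,Y,\beta,\delta$ for the rest of the section, and write $\rk_B$ for $\rk_{D+B}$. The first lemma goes back to Galvin and Hajnal \cite{G-H}.

\begin{lemma}\label{lem-GH}
Let $\Pi$ be a short partition of a positive set $B$. If $\rk_C(f)\geq\xi$ for every positive $C\in\Pi$, then $\rk_B(f)\geq\xi$.
\end{lemma}
\pr By induction on $\xi$. Let $\xi'<\xi$. For each positive $C\in \Pi$ choose $g_C<_{D+C}f$ with $\rk_C(g_C)\geq\xi'$. Let $g$ agree with $g_C$ on each such $C$. Since $\Pi$ is short, $g<_{D+B}f$. By induction $\rk_B(g)\geq\xi'$, so $\rk_B(f)>\xi'$.
\\$\square$

A \emph{position} is a pair $(B,s)$, where $B$ is positive and $s$ is a finite set of pairs $(u,\zeta)$ with $u:Y\to\beta+1$ and $\zeta\leq\delta$. Think of $(u,\zeta)$ as a promise that $u$ will represent an ordinal $\leq\zeta$.

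We define the relation $B\vdash_\theta s$, read ``$(B,s)$ is refuted in $\theta$ steps'', by recursion on $\theta$. Here $\vdash_{<\theta}$ means $\vdash_{\theta'}$ for some $\theta'<\theta$.

\medskip
$B\vdash_\theta s$ iff there is a short partition of $B$ such that for each positive part $C$ there are $(u,\zeta)\in s$ and $v:Y\to\beta$ with
\begin{itemize}
\item $v<u$ everywhere on $C$, and
\item $C\vdash_{<\theta}s\cup\{(v,\zeta')\}$ for every $\zeta'<\zeta$.
\end{itemize}

By induction on $\theta$, if $B\vdash_\theta s$ and $B'\subseteq B$ is positive, then $B'\vdash_\theta s$.

\begin{lemma}\label{lem-gen}
Suppose that no generic completion $G$ of $D$ satisfies $j_G(\beta)\leq\delta$. Then $Y\vdash_\theta\{(\beta,\delta)\}$ for some $\theta<(|\beta|^{|Y|}+|\delta|)^+$.
\end{lemma}
\pr The relations $\vdash_\theta$ are the stages of a monotone inductive definition on the set of positions. This set has cardinality at most $|\beta|^{|Y|}+|\delta|$. So it is enough to find any $\theta$.

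Call a position \emph{safe} if it is not refuted in any number of steps. The definition of $\vdash$ gives:

$(*)$ \quad Let $(B,s)$ be safe. Suppose we are given a short partition of $B$ and, for each part $C$, a pair $(u_C,\zeta_C)\in s$ and $v_C:Y\to\beta$ with $v_C<u_C$ on $C$. Then $(C,s\cup\{(v_C,\zeta')\})$ is safe for some positive part $C$ and some $\zeta'<\zeta_C$.

As long as $(\beta,\delta)\in s$, we may use on any part the \emph{idle} choice $(u_C,\zeta_C)=(\beta,\delta)$, $v_C=0$.

Suppose that $(B_0,s_0)=(Y,\{(\beta,\delta)\})$ is safe. Pass to a collapse extension in which the following tasks from $V$ can be listed in type $\omega$, each one infinitely often: all short partitions of $Y$, and all triples $(u,\zeta,v)$ with $u:Y\to\beta+1$, $\zeta\leq\delta$, $v:Y\to\beta$. Using $(*)$, choose safe positions $(B_n,s_n)$ with $B_n$ decreasing and $s_n$ increasing.
\begin{itemize}
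\item If the $n$-th task is a partition, then use its trace on $B_n$ with idle choices.
\item If it is a triple $(u,\zeta,v)$ with $(u,\zeta)\in s_n$, then split $B_n$ according to whether $v<u$. Use $(u,\zeta)$ and $v$ where this holds, and the idle choice on the rest.
\item Otherwise do nothing.
\end{itemize}
Let $G=\{A\in\calP(Y)^V\mid \exists n\ B_n\subseteq A\}$. It is an ultrafilter of positive sets which contains a part of each short partition. So it is a generic completion of $D$.

Let $\rho(u)$ be the least $\zeta$ with $(u,\zeta)\in\bigcup_n s_n$, if there is one. Suppose that $\rho(u)$ is defined, $v\in {}^Y\beta\cap V$ and $v<_G u$. The task $(u,\rho(u),v)$ shows that $\rho(v)$ is defined and is below $\rho(u)$. Taking $u=\beta$, we see that $\rho$ maps all of ${}^Y\beta\cap V$ into $\delta$. It is strictly increasing with respect to $<_G$. Hence $j_G(\beta)\leq\delta$, contrary to the assumption.
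\\$\square$

\begin{lemma}\label{lem-main}
If $Y\vdash_\theta\{(\beta,\delta)\}$ and $\Theta>\theta$, then
$\rk_D\big(\Phi_\Theta(0,\beta+1)\big)>\Phi_\Theta(0,\delta+1)$.
\end{lemma}
\pr
We introduce finite expressions $t$, each denoting both a function $F(t)$ and an ordinal $o(t)$. The aim is to show that $F(t)$ has rank at least $o(t)$. The main device is a \emph{frame}. It records, for each promise made so far, the place in the expression at which the promise was made. It also reserves enough room on the function side to return to these places.

\medskip
\textbf{Terms.} Terms, layers and frames are generated simultaneously by the following rules.
\begin{itemize}
\item $0$ is a term. If $t$ is a term, then so is $t+1$.
\item If $w$ is a frame, $v:Y\to\beta$ and $\zeta\leq\delta$, then the \emph{atom} $\l v,\zeta,w\r$ is a term.
\item If $L$ is a layer and $t$ is a term, then $L(t)$ is a term.
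\item A \emph{layer} is either a frame, or a pair $\l\eta,t\r$ of an ordinal and a term.
\item A \emph{frame} is a quadruple $w=\l\theta_w,W_w,\xi_w,T_w\r$. Here $\theta_w,\xi_w$ are ordinals, $W_w:Y\to{\rm Ord}$, and $T_w$ is a finite set of triples $(u,\zeta,K)$ with $u:Y\to\beta+1$, $\zeta\leq\delta$ and $K$ a context.
\end{itemize}
In the last rule, a \emph{context} is a term of the form $L_1(L_2(\dots L_n(0)\dots))$, $n\geq0$. We write $K[t]$ for the result of replacing its final $0$ by $t$. Put $s_w=\{(u,\zeta)\mid\exists K\ (u,\zeta,K)\in T_w\}$.

To each term we assign a function $F(t):Y\to{\rm Ord}$, an ordinal $o(t)$ and a finite set $\fr(t)$ of \emph{free frames}:
$$
\begin{array}{c|c|c|c}
\text{term} & F & o & \fr\\ \hline
0 & 0 & 0 & \emptyset\\
t+1 & F(t)+1 & o(t)+1 & \fr(t)\\
\l v,\zeta,w\r & 2v+1 & \zeta & \{w\}\\
\l\eta,t_0\r(t_1) & \Phi_\eta(F(t_0),F(t_1)) & \Phi_\eta(o(t_0),o(t_1)) & \fr(t_0)\cup\fr(t_1)\\
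w(t) & \Phi_{\theta_w}(W_w,F(t)) & \min(\xi_w,o(t)) & (\fr(t)\setminus\{w\})\cup\fr(w)
\end{array}
$$
Here $\fr(w)=\bigcup\{\fr(K)\mid (u,\zeta,K)\in T_w\}$, and $2v$ is the ordinal product $2\cdot v$. Thus $v<u$ implies $2v+2\leq 2u$, and $2\beta=\beta$.

For a context $K$, let $F(K,v)$ be the function computed by giving the final $0$ the value $v$. Let $o(K,\zeta)$ be the ordinal computed by giving it the value $\zeta$. Then
$$F(K[t])=F(K,F(t)),\qquad o(K[t])=o(K,o(t)),\qquad \fr(K[t])\subseteq\fr(K)\cup\fr(t),$$
and $F(K,v)$ is pointwise increasing in $v$.

Let $B$ be positive. A term or a frame is \emph{legal on $B$} if all frames and atoms which occur in it, at any depth, satisfy the following conditions.
\begin{enumerate}
\item[(L1)] For a frame $w$: if $(u,\zeta,K)\in T_w$, then $F(K,2u)\leq W_w$ on $B$ and $o(K,\zeta+1)\geq\xi_w$.
\item[(L2)] For an atom $\l v,\zeta,w\r$: if $\zeta'<\zeta$, then $B\vdash_{<\theta_w}s_w\cup\{(v,\zeta')\}$.
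\end{enumerate}
Legality passes to positive subsets of $B$.

\begin{claim}\label{clm1}
Let $w$ be a frame which is legal on $B$, and suppose that $B\vdash_{\theta_w}s_w$. Then there is a short partition of $B$ and, for each positive part $C$, a term $t$ which is legal on $C$ and satisfies
$$\fr(t)\subseteq\fr(w),\qquad o(t)=\xi_w,\qquad F(t)\leq\Phi_{\theta_w}(W_w,W_w)\text{ on }C.$$
\end{claim}
\pr Take a partition which witnesses $B\vdash_{\theta_w}s_w$. Let $C$ be a positive part, and let $(u,\zeta)\in s_w$ and $v$ be the witnesses for $C$. Then the atom $a=\l v,\zeta,w\r$ satisfies (L2) on $C$. Pick $K$ with $(u,\zeta,K)\in T_w$ and set
$$t=w(K[a+1]).$$
This term is legal on $C$. We have $\fr(K[a+1])\subseteq\fr(w)\cup\{w\}$, and so $\fr(t)\subseteq \fr(w)$.

By (L1), $o(K[a+1])=o(K,\zeta+1)\geq\xi_w$, so $o(t)=\xi_w$. On $C$ we have $v<u$. Hence, again by (L1),
$$F(K[a+1])=F(K,2v+2)\leq F(K,2u)\leq W_w .$$
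This gives the bound on $F(t)$.
\\$\square$ of the claim.

The next claim says that a term can be made smaller with an arbitrarily small loss in $o$, unless one of its atoms has to consult a frame outside the term.

\begin{claim}\label{clm2}
Let $t$ be legal on $B$ and let $\xi<o(t)$. Then (A) or (B) holds.
\begin{enumerate}
\item[(A)] There is a short partition of $B$ and, for each positive part $C$, a term $t'$ which is legal on $C$ and satisfies
$$\fr(t')\subseteq\fr(t),\qquad o(t')\geq\xi,\qquad F(t')<F(t)\text{ on }C.$$
\item[(B)] There are a frame $w\in\fr(t)$, a context $K$ which is legal on $B$, and a pair $(v,\zeta)$ such that $B\vdash_{<\theta_w}s_w\cup\{(v,\zeta)\}$ and
$$\fr(K)\subseteq\fr(t),\qquad o(K,\zeta+1)>\xi,\qquad F(K,2v)<F(t)\text{ on }B.$$
\end{enumerate}
\end{claim}
\pr By induction on $t$, for all $\xi$ at once. Since $\xi<o(t)$, the term is not $0$.

\emph{Case 1:} $t=t_1+1$. Then (A) holds with the partition $\{B\}$ and $t'=t_1$.

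\emph{Case 2:} $t=\l v,\zeta,w\r$. Then $\xi<\zeta$. By (L2), (B) holds with $w$, the context $0$ and the pair $(v,\xi)$.

\emph{Case 3:} $t=\l\eta,t_0\r(t_1)$. Suppose first that $\xi<o(t_0)$. Apply the induction hypothesis to $t_0$ and $\xi$. Since $F(t_0)\leq F(t)$ and $\fr(t_0)\subseteq\fr(t)$, the witnesses for $t_0$ serve for $t$.

Suppose now that $o(t_0)\leq\xi$. Take $z<o(t_1)$ as in ($\Phi$3) for $a=o(t_0)$ and $x=o(t_1)$. Apply the induction hypothesis to $t_1$ and $z$.

Assume that (A) holds for $t_1$, and let $t_1'$ be the term given on a positive part $C$. Put $r=\l\eta,t_0\r(t_1')$. Then $o(r)\geq\Phi_\eta(o(t_0),z)$. By the choice of $z$ and ($\Phi$1), one of the terms $r$ or $\l\eta',r\r(r)$, for some $\eta'<\eta$, has ordinal at least $\xi$. Let $t'$ be such a term. It is legal on $C$, and $\fr(t')\subseteq\fr(t)$. Since $F(t_1')<F(t_1)$ on $C$, ($\Phi$1) and ($\Phi$2) give $F(t')<F(t)$ on $C$. So (A) holds for $t$.

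Assume that (B) holds for $t_1$, with $w,K,(v,\zeta)$. Put $K'=\l\eta,t_0\r(K)$. Then $\fr(K')\subseteq\fr(t)$, and $F(K',2v)<F(t)$ on $B$. Also
$$o(K',\zeta+1)\geq\Phi_\eta(o(t_0),z+1)>\xi .$$
So (B) holds for $t$, with $w,K',(v,\zeta)$.

\emph{Case 4:} $t=w(t_1)$ for a frame $w$. Then $\xi<\xi_w$ and $\xi<o(t_1)$. Apply the induction hypothesis to $t_1$ and $\xi$. If (A) holds for $t_1$, with terms $t_1'$, then it holds for $t$ with the terms $w(t_1')$.

So assume that (B) holds for $t_1$, with $w_1,K,(v,\zeta)$. Put $K'=w(K)$. This context is legal on $B$, and
\begin{equation}\label{eq-K}
\fr(K')\subseteq\fr(t),\qquad o(K',\zeta+1)>\xi,\qquad F(K',2v)<F(t)\text{ on }B.
\end{equation}
If $w_1\neq w$, then $w_1\in\fr(t)$, and (B) holds for $t$.

There remains the case $w_1=w$. Choose $\theta'<\theta_w$ with $B\vdash_{\theta'}s_w\cup\{(v,\zeta)\}$. Put
$$W'=F(K',2v)=\Phi_{\theta_w}(W_w,F(K,2v)),\qquad w'=\l\theta',W',\xi,T_w\cup\{(v,\zeta,K')\}\r .$$
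The frame $w'$ is legal on $B$. Indeed, the triples of $T_w$ satisfy (L1) for $w'$ because $W_w\leq W'$ and $\xi_w>\xi$. The new triple satisfies it by the choice of $W'$ and by (\ref{eq-K}). Moreover $B\vdash_{\theta'}s_{w'}$ and $\fr(w')=\fr(w)\cup\fr(K')\subseteq\fr(t)$.

Apply Claim \ref{clm1} to $w'$. On each positive part of a short partition of $B$ we get a legal term $t'$ with $\fr(t')\subseteq\fr(t)$, $o(t')=\xi$ and $F(t')\leq\Phi_{\theta'}(W',W')$. Now $\theta'<\theta_w$, and $F(K,2v)<F(t_1)$ on $B$. So ($\Phi$2) gives
$$\Phi_{\theta'}(W',W')<\Phi_{\theta_w}(W_w,F(t_1))=F(t)\quad\text{on }B.$$
Hence (A) holds for $t$.
\\$\square$ of the claim.

\begin{claim}\label{clm3}
If $t$ is legal on $B$ and $\fr(t)=\emptyset$, then $\rk_B(F(t))\geq o(t)$.
\end{claim}
\pr We show by induction on $\xi$, for all such $B$ and $t$ at once, that $\xi\leq o(t)$ implies $\rk_B(F(t))\geq\xi$.

Let $\xi'<\xi\leq o(t)$. Apply Claim \ref{clm2} to $t$ and $\xi'$. Since $\fr(t)=\emptyset$, (A) must hold. On each positive part $C$ the term $t'$ has no free frames and $o(t')\geq\xi'$. By induction $\rk_C(F(t'))\geq\xi'$, and so $\rk_C(F(t))\geq\xi'+1$. By Lemma \ref{lem-GH}, $\rk_B(F(t))\geq\xi'+1$.
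\\$\square$ of the claim.

We can now finish the proof. Write $\phi(x)=\Phi_\Theta(0,x)$. Let $K$ be the context $\l\Theta,0\r(0)$, so that $F(K,v)=\phi(v)$ and $o(K,\zeta)=\phi(\zeta)$. Consider the frame
$$w=\l\theta,\ \phi(\beta),\ \phi(\delta+1),\ \{(\beta,\delta,K)\}\r .$$
It is legal on $Y$, because $2\beta=\beta$. Also $\fr(w)=\emptyset$ and $Y\vdash_\theta s_w$.

By Claim \ref{clm1}, on each positive part $C$ of some short partition of $Y$ there is a legal term $t$ without free frames such that $o(t)=\phi(\delta+1)$ and
$$F(t)\leq\Phi_\theta(\phi(\beta),\phi(\beta))<\phi(\beta+1)\quad\text{on }C.$$
The last inequality is ($\Phi$2), and it is here that $\theta<\Theta$ is used. By Claim \ref{clm3}, $\rk_C(\phi(\beta+1))>\phi(\delta+1)$ for each such $C$. Lemma \ref{lem-GH} gives $\rk_D(\phi(\beta+1))>\phi(\delta+1)$.
\\$\square$

\section{Applications.}

\begin{theorem}\label{thm-equiv}
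Let $\calD$ be a set of filters. The following are equivalent:
\begin{enumerate}
\item there is an ordinal $\gamma$ such that $\rk_D(\gamma)>\gamma$ for every $D\in\calD$;
\item there is an ordinal which is moved by every generic completion of every $D\in\calD$.
\end{enumerate}
\end{theorem}
\pr The first item implies the second by (\ref{eq-easy}).

Assume the second, with $\calD\neq\emptyset$. Every filter $D$ on $Y$ has generic completions, obtained by forcing with $\calP(Y)/D$. They fix the finite ordinals, and they fix $\beta+1$ iff they fix $\beta$. So there is a limit ordinal $\beta>0$ which is moved by every generic completion of every $D\in\calD$.

Apply Theorem \ref{thm-main} with $\delta=\beta$ to each $D\in\calD$, and let $\Theta$ be above all the resulting ordinals $\theta$. Then $\gamma=\Phi_\Theta(0,\beta+1)$ satisfies $\rk_D(\gamma)>\gamma$ for every $D\in\calD$.
\\$\square$

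\begin{corollary}\label{cor-equiv}
$\RC(\mu)$ holds iff for every ordinal $\gamma$ there is $\sigma<\mu$ such that every $\sigma$--complete filter on an ordinal below $\mu$ has a generic completion which fixes $\gamma$.
\end{corollary}
\pr Each of the two statements fails iff there is a family $\calD=\{D_\sigma\mid\sigma<\mu\}$, with $D_\sigma$ a $\sigma$--complete filter on an ordinal below $\mu$, which satisfies the corresponding item of \ref{thm-equiv}.
\\$\square$

For a regular uncountable $\kappa$, let $D_\kappa^{\rm bd}$ be the filter of co-bounded subsets of $\kappa$. The next lemma is a standard observation.

\begin{lemma}\label{lem-L}
Let $\nu$ be an infinite cardinal and $\kappa=\nu^+$. Suppose that $\kappa=(\nu^+)^{L[A]}$ for some $A\subseteq\nu$. Then $j_G(\kappa)=\infty$ for every generic completion $G$ of $D_\kappa^{\rm bd}$.
\end{lemma}
\pr Suppose otherwise. Form the ultrapower of $L_\kappa[A]$ by $G$, using all functions from $V$. Its ordinals are well ordered, so it is well-founded. Let $j:L_\kappa[A]\to N$ be the resulting embedding into a transitive set.

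Every function in $V$ from $\kappa$ to a smaller ordinal is constant on a set in $G$. Hence $j$ is the identity on $\kappa$ and $j(A)=A$. So $N=L_{\kappa'}[A]$ for some $\kappa'$. The identity function represents an ordinal $\geq\kappa$, so $\kappa'>\kappa$.

In $L_\kappa[A]$ every nonzero ordinal is a surjective image of $\nu$. By elementarity, $N$ contains a map from $\nu$ onto $\kappa$. But $N\subseteq L[A]\subseteq V$, and $\kappa$ is a cardinal. Contradiction.
\\$\square$

\begin{theorem}\label{thm-fail}
Let $\mu$ be an uncountable strong limit cardinal. Let $S$ be the set of all $\kappa=\nu^+<\mu$ such that $\kappa=(\nu^+)^{L[A]}$ for some $A\subseteq\nu$. Then there is $\gamma<\mu^+$ such that
$$\rk_{D_\kappa^{\rm bd}}(\gamma)>\gamma\quad\text{for every }\kappa\in S.$$
In particular, if $S$ is unbounded in $\mu$, then $\RC(\mu)$ fails.
\end{theorem}
\pr Let $\kappa\in S$. By \ref{lem-L}, Theorem \ref{thm-main} applies to $D_\kappa^{\rm bd}$ with $\beta=\kappa$ and $\delta=\mu$. Since $\kappa^\kappa<\mu$, it gives an ordinal $\theta_\kappa<\mu^+$.

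Take $\Theta<\mu^+$ above all the $\theta_\kappa$, and set $\gamma=\Phi_\Theta(0,\mu)$. Then $\gamma<\mu^+$ by ($\Phi$4). For every $\kappa\in S$ we have $\kappa+1<\mu$, and so
$$\rk_{D_\kappa^{\rm bd}}(\gamma)\geq\rk_{D_\kappa^{\rm bd}}\big(\Phi_\Theta(0,\kappa+1)\big)>\Phi_\Theta(0,\mu+1)>\gamma .$$
Finally, $D_\kappa^{\rm bd}$ is $\kappa$--complete, which gives the last assertion.
\\$\square$

\begin{corollary}\label{cor-L}
If $V=L$, then $\RC(\mu)$ fails for every uncountable limit cardinal $\mu$, at an ordinal below $\mu^+$. In particular, there is $\gamma<\aleph_{\omega+1}$ such that $\rk_{D^{\rm bd}_{\aleph_n}}(\gamma)>\gamma$ for all $n$, $0<n<\omega$.
\end{corollary}
\pr In $L$ every limit cardinal is a strong limit, and $S$ contains all infinite successor cardinals below $\mu$.
\\$\square$

\begin{corollary}\label{cor-sharp}
Suppose that $A\subseteq\alpha$ and $A^\#$ does not exist. Then $\RC(\mu)$ fails for every strong limit cardinal $\mu>\alpha$ which is a limit of singular cardinals. So the rank conjecture implies that every set has a sharp.
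\end{corollary}
\pr By Jensen's covering lemma relativized to $L[A]$ (see \cite{Je2}, Chapter 18), $(\nu^+)^{L[A]}=\nu^+$ for every singular cardinal $\nu>\alpha$. Hence $S$ is unbounded in $\mu$.
\\$\square$

We turn to the positive direction. We need Kunen's lemma for ultrafilters on arbitrary sets. Its proof uses his commuting lemma (see \cite{Go}, Chapter 5):

\emph{If $U,W$ are countably complete ultrafilters and $U\in V_{\crit(j_W)}$, then the ultrapower embedding of $j_U(W)$, computed in the ultrapower $M_U$, is $j_W\restriction M_U$.}

\begin{lemma}[Kunen]\label{lem-Kunen}
There are no ordinal $\gamma$ and sequence $\l U_k\mid k<\omega\r$ of countably complete ultrafilters such that $U_k\in V_{\crit(j_{U_{k+1}})}$ and $j_{U_k}(\gamma)>\gamma$ for every $k$.
\end{lemma}
\pr Let $\gamma$ be the least ordinal for which such a sequence exists, and let $j=j_{U_0}$. In $M_{U_0}$ the least such ordinal is $j(\gamma)>\gamma$. But by the commuting lemma, $\l j(U_k)\mid 0<k<\omega\r$ is such a sequence for $\gamma$ in $M_{U_0}$. Contradiction.
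\\$\square$

\begin{theorem}\label{thm-con}
Suppose that $\kappa_0<\kappa_1<\dots$ are supercompact cardinals. Then there is a forcing extension in which the GCH holds below $\aleph_\omega$ and $\RC(\aleph_\omega)$ holds.
\end{theorem}
\pr Let $\mu=\sup_n\kappa_n$ and $\kappa_{-1}=\omega$. Let $P$ be the full support iteration of the Levy collapses $\Col(\kappa_{n-1},<\kappa_n)$, $n<\omega$. Let $P_n$ be its initial part which ends with the collapse of $\kappa_n$. Let $H\subseteq P$ be generic and $H_n=H\cap P_n$.

As usual, $|P_n|=\kappa_n$ and $P/H_n$ is $\kappa_n$--closed. In $V[H]$ we have $\kappa_n=\aleph_{n+1}$, $\mu=\aleph_\omega$, and the GCH holds below $\mu$.

\begin{claim}\label{clm4}
Let $0<n\leq m<\omega$, and in $V[H]$ let $D$ be a $\kappa_n$--complete filter on $\kappa_m$. Then there is a $\kappa_n$--complete ultrafilter $U$ of $V$, with $U\in V_\mu$, such that $\rk_D(\gamma)\leq j_U(\gamma)$ for every ordinal $\gamma$.
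\end{claim}
\pr Put $\lambda=\kappa_{m+2}$. The forcing $P/H_{m+2}$ adds no sequences of length $\kappa_{m+1}$. So $D\in V[H_{m+2}]$, and $\rk_D$ is the same there as in $V[H]$. In $V$, let $U$ be a normal fine measure on $\calP_{\kappa_n}(\lambda)$, and let $j:V\to M$ be its ultrapower embedding.

The embedding lifts by the standard argument (\cite{Cu}, Sections 12 and 14), which we recall. Write
$$P_{m+2}=P_{n-1}*\Col(\kappa_{n-1},<\kappa_n)*R,$$
where $R$ is $\kappa_n$--directed closed and has size $\lambda<j(\kappa_n)$. Over $M[H_{n-1}]$, the collapse $\Col(\kappa_{n-1},<j(\kappa_n))$ absorbs $\Col(\kappa_{n-1},<\kappa_n)*R$ by a complete embedding which extends the inclusion of the first factor. So after further forcing $j$ lifts to $V[H_n]$, and the target model contains $H_{m+2}$. The pointwise image of the $R$--generic is then, in the target model, a directed subset of $j(R)$ of size less than $j(\kappa_n)$. Forcing below a lower bound of it gives a lifting $j:V[H_{m+2}]\to M[H^*]$.

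Since $|D|\leq\lambda$ and $j''\lambda\in M$, the set $j''D$ belongs to $M[H^*]$ and has size less than $j(\kappa_n)$ there. The filter $j(D)$ is $j(\kappa_n)$--complete, so there is $y\in\bigcap j''D$. Then $f<_D g$ implies $j(f)(y)<j(g)(y)$. Hence $\rk_D(f)\leq j(f)(y)$ for every $f$, and in particular $\rk_D(\gamma)\leq j(\gamma)$.
\\$\square$ of the claim.

Suppose that $\gamma$ is a counterexample to $\RC(\mu)$ in $V[H]$. A filter on an ordinal below $\mu$ can be viewed as a filter on $\kappa_m$, for any large enough $m$. So, by the claim, for every $n$ there is in $V$ a $\kappa_n$--complete ultrafilter $U\in V_\mu$ with $j_U(\gamma)>\gamma$. Working in $V$, we can therefore choose a sequence which contradicts \ref{lem-Kunen}.
\\$\square$

In $L$ and in this model we have $\beth_\omega=\aleph_\omega$. So we obtain the answer to Shelah's question about $\beth_\omega$:

\begin{corollary}\label{cor-ind}
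ZFC does not prove $\RC(\beth_\omega)$, unless it is inconsistent. If the existence of infinitely many supercompact cardinals is consistent, then ZFC does not refute it either.
\end{corollary}

\section{Concluding remarks and open problems.}

The ordinal found in \ref{thm-fail} lies below $\mu^+$, and its rank has the same cardinality as the ordinal itself. This is why the counterexample is compatible with \cite{Sh:460} and \cite{G-Sh}. It shows that their passage from measures to arbitrary filters cannot be carried out for ordinals in ZFC. The questions of \cite{G-Sh} on weak compactness and on saturated ideals are not settled here.

By \ref{thm-fail}, $\RC(\beth_\omega)$ implies that every large enough successor cardinal below $\beth_\omega$ is inaccessible in $L$. This is far from the hypothesis of \ref{thm-con}.
\\
\textbf{Question 1.} \emph{What is the consistency strength of $\RC(\beth_\omega)$? Does it imply that $0^\#$ exists?}

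Corollary \ref{cor-equiv} asks for generic ultrapowers which fix a given ordinal, and not only for well-founded ones.
\\
\textbf{Question 2.} \emph{Does the rank conjecture follow outright from a large cardinal axiom, such as a proper class of Woodin cardinals?}

The index $\Theta$ in \ref{thm-fail} is obtained from the closure ordinals of inductive definitions.
\\
\textbf{Question 3.} \emph{What is the least ordinal $\gamma$ such that, in $L$, $\rk_{D^{\rm bd}_{\aleph_n}}(\gamma)>\gamma$ for infinitely many $n$?}

\begin{thebibliography}{99}

\bibitem{Cu} J. Cummings, Iterated forcing and elementary embeddings, in: Handbook of Set Theory, Springer, 2010.

\bibitem{D-L} H.-D. Donder and J.-P. Levinski, On weakly precipitous filters, Israel J. Math. 67 (1989).

\bibitem{F-G} A. Ferber and M. Gitik, On almost precipitous ideals, Arch. Math. Logic 49 (2010).

\bibitem{G-H} F. Galvin and A. Hajnal, Inequalities for cardinal powers, Ann. of Math. 101 (1975).

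\bibitem{G-M} M. Gitik and M. Magidor, On partially wellfounded generic ultrapowers, in: Pillars of Computer Science, Lecture Notes in Computer Science 4800, Springer, 2008.

\bibitem{G-Sh} M. Gitik and S. Shelah, Applications of pcf for mild large cardinals to elementary embeddings, Ann. Pure Appl. Logic 164 (2013); arXiv:1307.5977.

\bibitem{Go} G. Goldberg, The Ultrapower Axiom, De Gruyter, 2022.

\bibitem{Gr} T. Griffin, A formulae-as-types notion of control, Proceedings of POPL, 1990.

\bibitem{Je} T. Jech, Some properties of $\kappa$--complete ideals defined in terms of infinite games, Ann. Pure Appl. Logic 26 (1984).

\bibitem{Je2} T. Jech, Set Theory, third edition, Springer, 2003.

\bibitem{Ku} K. Kunen, A model for the negation of the axiom of choice, in: Cambridge Summer School in Mathematical Logic, Lecture Notes in Math. 337, Springer, 1973.

\bibitem{M-M} A. Marcone and A. Montalb\'an, The Veblen functions for computability theorists, J. Symbolic Logic 76 (2011).

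\bibitem{Ma} P. Matet, A short tour of Shelah's Revised GCH Theorem, arXiv:2308.14467.

\bibitem{Sc} K. Sch\"utte, Proof Theory, Springer, 1977.

\bibitem{Sh:460} S. Shelah, The generalized continuum hypothesis revisited, Israel J. Math. 116 (2000).

\bibitem{Sh:938} S. Shelah, PCF arithmetic without and with choice, Israel J. Math. 191 (2012); arXiv:0905.3021.

\end{thebibliography}

\end{document}
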